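\documentclass[a4paper]{amsart}
\usepackage{amssymb, mathrsfs, mathtools, fullpage, enumerate, hyperref}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Qi}{\QQ_\infty}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\BF}{\mathcal{BF}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\Tt}{\widetilde{T}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\imp}{\mathrm{imp}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Sym}{Sym}
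\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Tame norms and the symmetric square of a modular form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Loeffler and Zerbes which bounds the cyclotomic Selmer group of a twisted symmetric square by a $p$-adic $L$-function. No Kolyvagin derivatives are used. Instead we deform the Selmer complex to a generic matrix and apply Cramer's rule.
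\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Let $f$ be a $p$-ordinary newform and $\psi$ a Dirichlet character. The main conjecture for $\Sym^2 f\otimes\psi$ predicts that a $p$-adic $L$-function generates the characteristic ideal of a dual Selmer group over $\Qi=\QQ(\mu_{p^\infty})$. Loeffler and Zerbes \cite{LZ19} proved one of the two divisibilities, up to a Kubota--Leopoldt factor and some bad Euler factors.

Their proof starts from the Beilinson--Flach classes of \cite{KLZ17} and Dasgupta's factorisation formula \cite{Das16}. They project the classes to the symmetric square and correct the norm relations. They then convert the result into a $\Lambda$-adic Kolyvagin system \cite[Theorem 5.3.3]{MR04}, whose local condition at $p$ is controlled by \cite[\S12]{KLZ17}. Finally they adapt the theory of \cite{MR04} to a restricted set of auxiliary primes. The recent extension to Hida families \cite{KRV26} also goes through Kolyvagin systems.

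Another way to use an Euler system has appeared this year. Xu \cite{Xu26} bounds the $\mu$-invariant of $H^2_{\Iw}$ using only that the bottom class is a norm from many tamely ramified cyclic extensions. He computes a Bockstein map from cochains evaluated at a Frobenius element, and moves it into general position using commutators. He attributes these ideas to OpenAI \cite{Ope26} and to Fan and Wan \cite{FW26}. His argument applies at the height one prime $(p)$ of the Iwasawa algebra. At the other height one primes he appeals to Rubin's theorem, and hence to Kolyvagin derivatives.

\subsection{Our results}

We prove the whole of the Loeffler--Zerbes bound by a norm argument. Let $f$ have weight $k\ge2$, level $N_f$ and character $\varepsilon$. Let $\psi$ have conductor $N_\psi$, and put $N=N_fN_\psi$. We assume throughout:
\begin{enumerate}
\item[(H1)] $p\ge5$ and $p\nmid N$; the coefficients of $f$ and the values of $\psi$ are embedded in $\Qp$; and $a_p(f)\in\Zp^\times$.
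\item[(H2)] The image of the $p$-adic Galois representation of $f$ contains a conjugate of $\SL_2(\Zp)$.
\item[(H3)] $(\varepsilon\psi)^2\ne1$ and $\varepsilon\psi(p)\neq1$.
\end{enumerate}
Let $\Gamma=\Gal(\Qi/\QQ)$. Fix a character $\eta$ of $\Gamma_{\mathrm{tors}}$ with $\eta(-1)=\psi(-1)$, let $e_\eta$ be its idempotent, and put $\Lambda=e_\eta\Zp[[\Gamma]]$. Let $d$ generate the congruence ideal of $f$. The $L$-functions, the symmetric square lattice $T$, its Cartier dual $A$ and the Selmer groups are those of \cite{LZ19}; we recall them below.

\begin{lettertheorem}\label{thmA}
The group $e_\eta H^1_{\Iw,\Gr,2}(\Qi,T)$ vanishes, the $\Lambda$-module $e_\eta H^1_{\Gr,1}(\Qi,A)^\vee$ is torsion, and
\[
\Char_\Lambda\left(e_\eta H^1_{\Gr,1}(\Qi,A)^\vee\right)\ \Big|\ d\cdot e_\eta\cdot L_p^{\imp}(\Sym^2f,\psi,s)\cdot L_{p,N}(\varepsilon\psi,s-k+1).
\]
\end{lettertheorem}

This contains the main theorem of \cite{LZ19} (Theorem 5.4.2 there, and Theorem C of its introduction). Our hypotheses are slightly weaker: Theorem 5.4.2 asks for $p\ge7$, and for a residue class $u$ with $\varepsilon\psi(u)\ne\pm1$ such that $\psi(u)$ is also a square modulo $p$.

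The Beilinson--Flach class lies in a Selmer group which is the kernel of a $b\times(b+1)$ matrix $D$ over $\Lambda$. The vector $\delta(D)$ of signed maximal minors of $D$ also lies in this kernel. Theorem \ref{thmA} follows from the next result by expanding a determinant along one row.

\begin{lettertheorem}\label{thmB}
Every tame norm in $\ker D$ (Definition \ref{def:norm}) is a $\Lambda$-multiple of $\delta(D)$.
\end{lettertheorem}

To prove this at a height one prime $\fp$, suppose that $D$ has corank $h$ modulo $\fp$. We deform $D$ using $h(h+1)$ tame characters, chosen so that the degenerate $h\times(h+1)$ block of $D$ becomes a matrix of independent variables. The kernel of such a matrix is generated by its vector of minors. A tame norm lifts to this kernel, so it remains only to set the variables to zero.

The use of norms, the cochain formula and the commutators in \S\ref{sect:bound} are found at $\fp=(p)$ in \cite{Xu26} and its predecessors. We add two things. First, the argument treats all height one primes alike and includes a Greenberg condition at $p$, so that no theorem of Kolyvagin--Rubin type is needed anywhere. Second, using many auxiliary primes at once replaces the estimates over cyclic group rings of \cite[\S2]{Xu26} by the short Lemma \ref{lem:generic}.

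Several other ideas are borrowed. The restriction to primes at which the extra Euler factor is a unit is from \cite{LZ19}. Our bilinear forms are tame height pairings in the spirit of \cite{MT87} and \cite[Ch.~11]{Nek06}. Vectors of minors occur as ``basic'' Euler systems in \cite{BS21}. The limit over auxiliary primes is an elementary case of patching \cite{TW95}, which was applied to Euler systems in \cite{Swe20,LZ25}.

\subsection{Organisation of the paper}

Sections \ref{sect:L} and \ref{sect:ES} state the results of \cite{Das16} and \cite{KLZ17} from which we start, as does \cite{LZ19}. None of the quoted results bounds a Selmer group, and we use no result proved in \cite{LZ19}. Section \ref{sect:selmer} constructs the matrix $D$. Section \ref{sect:bound} proves both theorems, using a lemma on matrices from Appendix \ref{app}. We use freely the duality theorems and Euler characteristic formulae of Galois cohomology \cite[Ch.~VII--VIII]{NSW}.

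\section{L-functions}\label{sect:L}

\subsection{The factorisation formula}

A subscript $N$ means that the Euler factors at primes dividing $N$ are omitted. The imprimitive Rankin--Selberg and symmetric square $L$-series are defined by
\[
L^\imp(f,f,\psi,s)=L_N(\varepsilon^2\psi^2,2s-2k+2)\sum_{n\ge1}\frac{a_n(f)^2\psi(n)}{n^{s}}=L^\imp(\Sym^2f,\psi,s)\,L_N(\varepsilon\psi,s-k+1).
\]
A subscript $p$ denotes the corresponding $p$-adic $L$-function, due respectively to Hida, Schmidt, and Kubota--Leopoldt. We normalise these as in \cite{Das16} and \cite[\S2]{LZ19}, and always project them to the $\eta$-component. Their coefficients lie in a finite extension of $\Qp$. We write $\Lambda'$ for the base extension of $\Lambda$ to the integers of a sufficiently large such field; the divisibility in Theorem \ref{thmA} is meant in $\Lambda'$.

\begin{theorem}[Dasgupta \cite{Das16}]\label{thm:das}
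We have
\[ L_p^\imp(f,f,\psi,s)=L_p^\imp(\Sym^2f,\psi,s)\,L_{p,N}(\varepsilon\psi,s-k+1). \]
\end{theorem}

This is Dasgupta's formula with the same bad Euler factors removed from both sides. We denote the common value by $\cL$.

\begin{lemma}\label{lem:nonzero}
We have $\cL\ne0$.
\end{lemma}

\begin{proof}
The omitted Euler factors are non-zero in the domain $\Lambda'$, so we may consider the two primitive $L$-functions separately. Let $\chi\ne1$ be a finite-order character of $\Gamma\cong\Zp^\times$. If $x\mapsto x^k\chi(x)$ lies in the $\eta$-component, the symmetric square factor takes there a non-zero multiple of the value $L(\Sym^2f\otimes\psi\chi^{-1},k)$ \cite[Theorem 3.4]{Das16}. This is non-zero by \cite{GJ78,JS76}, since (H2) excludes complex multiplication. If $x\mapsto x^{k-1}\chi(x)$ lies in the $\eta$-component, the other factor takes there a non-zero multiple of $L(\varepsilon\psi\chi^{-1},0)$. This is non-zero because $\varepsilon\psi\chi^{-1}$ is odd.
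\end{proof}

\section{Selmer groups}\label{sect:selmer}

\subsection{The symmetric square representation}

Let $M$ be a stable lattice in the representation of $G_\QQ$ on which the arithmetic Frobenius $\Frob_\ell$, for $\ell\nmid pN$, has characteristic polynomial $X^2-a_\ell(f)X+\ell^{k-1}\varepsilon(\ell)$. By (H2), $M$ is unique up to scaling and the image of $G_\QQ$ contains $\SL(M)$. We write twists additively, and decompose
\[ \Tt\coloneqq(M\otimes M)(1+\psi)=T\oplus T',\qquad T=(\Sym^2M)(1+\psi),\quad T'\cong\Zp(k+\varepsilon\psi). \]

Let $\alpha,\beta$ be the roots of the Hecke polynomial at $p$, with $\alpha$ a unit. As a $G_{\Qp}$-module, $M$ has an unramified rank one quotient $M^-=M/M^+$ on which Frobenius acts by $\alpha$. This induces a filtration $T=\sF^0T\supset\sF^1T\supset\sF^2T\supset0$. Each graded piece $\Gr^jT$ is a Tate twist of an unramified character, whose value at Frobenius is respectively
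\[ \lambda_0=\alpha^2\psi(p),\qquad\lambda_1=\varepsilon\psi(p),\qquad\lambda_2=\alpha^{-2}\varepsilon^2\psi(p). \]
No $\lambda_j$ equals $1$, by (H3) and because $\alpha$ has complex absolute value $p^{(k-1)/2}$.

Put $A=T^\vee(1)$, where $\vee$ denotes the Pontryagin dual with its contragredient action. Let $\sF^1A$ be the annihilator of $\sF^2T$.

\begin{definition}
The group $H^1_{\Iw,\Gr,i}(\Qi,T)$ consists of the classes in $\varprojlim_rH^1(\QQ(\mu_{p^r}),T)$ which locally at $p$ come from $\sF^iT$. The group $H^1_{\Gr,1}(\Qi,A)$ consists of the classes in $H^1(\Qi,A)$ which are locally trivial away from $p$ and locally at $p$ come from $\sF^1A$.
\end{definition}

\subsection{Selmer complexes}

Let $S$ be the set of primes dividing $pN$. Using (H3), fix an integer $c>1$ prime to $6pN$ such that $c\equiv1\bmod p$ and
\[ \zeta\coloneqq\varepsilon\psi(c)^2\ne1. \]
Since $\zeta$ is a root of unity in $\Zp$, the difference $\zeta-1$ is a unit.

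\begin{definition}
A prime $\ell\nmid cN$ is \emph{admissible} if $\ell\equiv1\bmod p$ and $\Frob_\ell-1$ is bijective on $\Tt$. An integer $n\ge1$ is admissible if it is a product of distinct admissible primes.
\end{definition}

For such $n$, let $G_n$ be the Galois group of the maximal extension of $\QQ$ unramified outside $pNn\infty$. Let $\QQ(n)$ be the maximal $p$-extension of $\QQ$ in $\QQ(\mu_n)$, and let $\Lambda_n$ be the local ring $\Lambda[\Gal(\QQ(n)/\QQ)]$. We let $G_n$ act on every $\Lambda_n$-module through the inverse of the tautological character $G_n\to\Lambda_n^\times$. Unlabelled tensor products are over $\Zp$. By Shapiro's lemma, the cohomology of $T\otimes\Lambda_n$ is the $\eta$-part of the Iwasawa cohomology of $T$ over $\QQ(n)\Qi$, and $\Lambda_n\to\Lambda$ induces corestriction.

Let $i\in\{1,2\}$ and let $P$ be a finitely generated $\Lambda_n$-module. Write $C$ for continuous cochains and $I_v$ for inertia groups. Following \cite{Nek06}, we set
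\begin{gather*}
U_p(P)=C(\Qp,\sF^iT\otimes P),\qquad U_v(P)=C(G_{\QQ_v}/I_v,T^{I_v}\otimes P)\quad(v\in S,\ v\ne p),\\
\Ct_{i,n}(P)=\Cone\Big(C(G_n,T\otimes P)\oplus\bigoplus_{v\in S}U_v(P)\longrightarrow\bigoplus_{v\in S}C(\QQ_v,T\otimes P)\Big)[-1].
\end{gather*}
We write $\Ht^j_{i,n}(P)$ for the cohomology of this complex, and omit $n$ when $n=1$. Let $\cU_v(P)$ be the image of $H^1(U_v(P))$ in $H^1(\QQ_v,T\otimes P)$. Then $\Ht^1_{i,n}(P)$ surjects onto the group of classes in $H^1(G_n,T\otimes P)$ which lie in $\cU_v(P)$ for all $v\in S$.

\begin{lemma}\label{lem:local}
Let $P$ be $\Lambda$, or the normalisation of $\Lambda/\fp$ for a height one prime $\fp$.
\begin{enumerate}[(i)]
\item For each $j$, the group $H^0(\Qp,\Gr^jT\otimes P)$ is zero and $H^2(\Qp,\Gr^jT\otimes P)$ is finite.
\item For $v\ne p$ we have $\cU_v(\Lambda_n)=H^1(\QQ_v,T\otimes\Lambda_n)$.
\item The map $\Ht^1_i(P)\to H^1(G_1,T\otimes P)$ is injective.
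\end{enumerate}
In particular $\Ht^1_i(\Lambda)=e_\eta H^1_{\Iw,\Gr,i}(\Qi,T)$.
\end{lemma}

\begin{proof}
(i) Let $\theta$ be the character of $G_{\Qp}$ on $\Gr^jT\otimes\Lambda$, respectively on $\Gr^jT(-1)\otimes\Lambda$. The ideal generated by the elements $\theta(g)-1$ kills $H^0$, respectively $H^2$ (by local duality). It contains $\lambda_j-1$: take a Frobenius fixing $\mu_{p^\infty}$. It also contains an element prime to $p$: take $g$ in inertia. So it has finite index in $\Lambda$, and both groups are finite. Finally, $P$ has no non-zero finite ideal.

(ii) If $Q$ is a finitely generated $\Zp$-module with a continuous action of $G_{\QQ_v}/I_v$, then
\begin{equation}\label{eq:frob}
(Q\otimes\Lambda_n)^{\Frob_v=1}=0.
\end{equation}
Indeed, we may assume that $pQ=0$. Some power of $\Frob_v$ then acts as multiplication by an element $\gamma\ne1$ of the pro-$p$ part of $\Gamma$, and $\gamma-1$ is not a zero-divisor in $\Lambda_n/p$. Now apply inflation-restriction, with $Q=H^1(I_v,T)$. The same argument shows that Iwasawa classes are unramified outside $S$.

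(iii) The kernel is a quotient of the sum of $H^0(\Qp,(T/\sF^iT)\otimes P)$ and the Frobenius invariants of the modules $(T\otimes P)^{I_v}/(T^{I_v}\otimes P)$, for $v\ne p$ in $S$. The first term vanishes by (i). These modules are zero if $P$ is $\Zp$-flat. Otherwise $P=\Lambda/p$, and they have the form $Q\otimes\Lambda$ with $Q$ finite, so \eqref{eq:frob} applies.
\end{proof}

\begin{lemma}\label{lem:dual}
For $P$ as in Lemma \ref{lem:local}, let $\Sel_i^*(P)\subseteq H^1(G_1,(T\otimes P)^\vee(1))$ be the group of classes orthogonal to $\cU_v(P)$ for all $v\in S$. Then $\Sel_i^*(P)^\vee$ and $\Ht^2_i(P)$ have the same length at every non-maximal prime of $P$.
\end{lemma}

\begin{proof}
Omitting the coefficients $T\otimes P$, put
\[ Q_1=\coker\Big(H^1(G_1)\to\bigoplus_{v\in S}H^1(\QQ_v)/\cU_v(P)\Big),\qquad Q_2=\ker\Big(H^2(G_1)\to\bigoplus_{v\in S}H^2(\QQ_v)\Big). \]
By Poitou--Tate duality, $\Sel_i^*(P)^\vee$ is an extension of $Q_2$ by $Q_1$. By its definition, $\Ht^2_i(P)$ contains an extension of $Q_2$ by $Q_1$, with quotient embedding in $H^2(U_p(P))$. The last group is finite by Lemma \ref{lem:local}(i).
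\end{proof}

\subsection{Presentation matrices}

\begin{proposition}\label{prop:matrix}
There are $b\times(b+1)$ matrices $D_n$ over $\Lambda_n$, for $n$ admissible, all reducing to $D\coloneqq D_1$, and quasi-isomorphisms
\[ \big[P^{b+1}\xrightarrow{\ D_n\ }P^b\big]\longrightarrow\Ct_{1,n}(P), \]
with source in degrees $1$ and $2$, functorial in $P$. When $P$ is a $\Lambda$-module, they are compatible on cohomology with inflation from $G_1$ to $G_n$.
\end{proposition}

\begin{proof}
The complex $\Ct_{1,n}(\Lambda_n)$ has finitely generated cohomology. It therefore has a minimal resolution $F_n$ by finite free $\Lambda_n$-modules, bounded above. The natural map $F_n\otimes_{\Lambda_n}P\to\Ct_{1,n}(P)$ is a quasi-isomorphism for free $P$. Both sides are exact in $P$ and have no cohomology above degree $3$. By descending induction on the degree, the map is a quasi-isomorphism for all $P$. In particular $F_n^j$ has rank $\dim\Ht^j_{1,n}(\FF_p)$.

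By (H2), neither $T\otimes\FF_p$ nor its Cartier dual has non-zero $G_n$-invariants. Hence $\Ht^j_{1,n}(\FF_p)=0$ for $j\ne1,2$, using Poitou--Tate duality for $j=3$. As $\eta(-1)=\psi(-1)$, complex conjugation has eigenvalues $-1,1,-1$ on $T\otimes\Lambda$. So the global term, $U_p$, and the local term at $p$ contribute $2$, $2$ and $-3$ to $\dim\Ht^1-\dim\Ht^2$, and the other terms contribute $0$. Thus $F_n$ has the stated shape.

If $P$ is a $\Lambda$-module, the cone of inflation is $\bigoplus_{\ell\mid n}R\Gamma(\FF_\ell,T(-1)\otimes P)[-1]$, which is acyclic by admissibility. So inflation identifies the minimal complexes $F_1$ and $F_n\otimes_{\Lambda_n}\Lambda$, and we lift bases from $F_1$ to $F_n$.
\end{proof}

\begin{definition}\label{def:norm}
An element of $\Ht^1_1(\Lambda)=\ker D$ is a \emph{tame norm} if, for every admissible $n$, it is the image of an element of $\Ht^1_{1,n}(\Lambda_n)=\ker D_n$.
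\end{definition}

\section{The Euler system}\label{sect:ES}

\subsection{Beilinson--Flach classes}

Let $f'$ be the newform attached to $f\otimes\psi$. It is ordinary, its level is prime to $p$, and we identify its Galois lattice with $M(\psi)$. Let $L_p(f,f',s)$ be Hida's imprimitive $p$-adic $L$-function of this pair, normalised as in \S\ref{sect:L}. Removing its Euler factors at the primes dividing $N_\psi$ gives $L_p^\imp(f,f,\psi,s)$. Hence
\begin{equation}\label{eq:divides}
\cL\in\Lambda'\cdot L_p(f,f',s).
\end{equation}
Put $\Tt^{-\pm}=(M^-\otimes M^\pm)(1+\psi)$. Projection from $T$ to $(M^-\otimes M)(1+\psi)$ identifies $\Gr^0T$ with $\Tt^{--}$ and $\Gr^1T$ with $\Tt^{-+}$.

\begin{theorem}[Kings--Loeffler--Zerbes]\label{thm:KLZ}
There are classes $\BF_n\in H^1(G_n,\Tt\otimes\Lambda_n)$, for $n$ admissible, with the following properties.
\begin{enumerate}[(i)]
\item The corestriction of $\BF_{n\ell}$ is $\BF_n$ times an element of $\Lambda_n$ congruent to $-\det(1-\Frob_\ell\mid\Tt)$ modulo the maximal ideal.
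\item The image of $\BF_n$ in $H^1(\Qp,\Tt^{--}\otimes\Lambda_n)$ is zero. In particular $\BF_1$ projects to a class $\BF^{-+}\in H^1(\Qp,\Tt^{-+}\otimes\Lambda)$.
\item There is a $\Lambda$-linear map $\Col:H^1(\Qp,\Tt^{-+}\otimes\Lambda)\to\Lambda'$ such that
\[ \Col(\BF^{-+})=\big(c^2-c^{2s-2k+2}\zeta^{-1}\big)\cdot d\cdot L_p(f,f',s). \]
\end{enumerate}
\end{theorem}

These are the classes of \cite{KLZ17} for the pair $(f,f')$, twisted once and corestricted to $\QQ(n)$. For (i) and (ii), see Theorem 5.4.1 and \S8.1 there. Part (iii) is the specialisation of Theorem 10.2.2 there. Up to a unit, $\Col$ is Perrin-Riou's map (Theorem 8.2.3), paired with the differentials of Proposition 10.1.1, and multiplied by the congruence number $d_\alpha$ of the ordinary $p$-stabilisation of $f$.

\begin{remark}
Two points of normalisation bear on the power of $p$ in (iii). First, the $L$-function of \cite{KLZ17} is ours divided by $\mathcal E=(1-\frac\beta\alpha)(1-\frac\beta{p\alpha})$, and correspondingly $d_\alpha=\mathcal Ed$ up to a unit. For $k>2$ this holds because $\mathcal E$ is a unit and $p$-stabilisation identifies the ordinary Hecke algebras. For $k=2$ it is \cite[Proposition 2.4]{Wil95}.

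Second, the differential of $f'$ is integral on our lattice even if $f'$ is not $p$-distinguished. Let $H$ be the ordinary cohomology in weight $k$, localised at $f'$, and let $e$ and $d'$ be the idempotent and congruence number of $f'$ in its Hecke algebra. By Ohta's theorem \cite[Theorem 7.2.3]{KLZ17}, $H^+$ is saturated in $H$ and free of rank one over the Hecke algebra. If $m$ is a generator, the differential takes a unit value on $em$. Now $d'(eH)^+\subseteq H^+\cap eH=\Zp d'em$, so $em$ generates $(eH)^+$.
\end{remark}

\subsection{The bottom class}

The following parity argument replaces the geometric symmetry used in \cite{LZ19}; compare \cite{BLV21}.

\begin{proposition}\label{prop:z}
The class $\BF_1$ takes values in $T$, and defines a tame norm $z\in\ker D$.
\end{proposition}

\begin{proof}
We claim that $H^1(G_1,T'\otimes\Lambda)=0$. The module $T'$ is a twist of $\Zp(1)$ by a character of $\Gal(\QQ(\mu_{Np^\infty})/\QQ)$. So $H^2(G_1,T'\otimes\Lambda)$ is torsion, by Iwasawa's weak Leopoldt theorem for cyclotomic towers \cite[Theorem 10.3.25]{NSW}. Complex conjugation acts on $T'\otimes\Lambda$ by $(-1)^k\varepsilon\psi\eta(-1)=1$, so $H^1$ is also torsion, by the Euler characteristic formula. It is torsion-free because the residual character is non-trivial, by (H3). This proves the claim.

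The $T$-component of $\BF_n$ satisfies the local conditions for $i=1$, by Theorem \ref{thm:KLZ}(ii) and Lemma \ref{lem:local}(ii). So it lifts to some $z_n\in\ker D_n$; put $z=z_1$. The multipliers in Theorem \ref{thm:KLZ}(i) are units, by admissibility. By Lemma \ref{lem:local}(iii), the image of $z_n$ in $\ker D$ therefore lies in $\Lambda^\times z$.
\end{proof}

\section{Bounding the Selmer group}\label{sect:bound}

\subsection{Setup}

Take $i=1$ and fix a height one prime $\fp$ of $\Lambda$. Let $\cO$ be the normalisation of $\Lambda/\fp$, with uniformiser $\pi$ and fraction field $K$, and put $\cO_m=\cO/\pi^m$. The field $K$ may have characteristic $0$ or $p$. Put $W=T\otimes\cO$ and $W^\dagger=\Hom_\cO(W,\cO(1))$, with pairing $\langle\ ,\ \rangle$. We fix a basis of $\Zp(1)$. A subscript $K$ denotes extension of scalars.

Let $\bar D$ be the image of $D$ over $\cO$, and let $h$ be the rank of its cokernel $\Ht^2_1(\cO)$. Then $\cX=\ker\bar D$ is free of rank $h+1$, and embeds in $H^1(G_1,W)$ by Lemma \ref{lem:local}(iii).

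By Lemma \ref{lem:dual}, the Tate module of $\Sel_1^*(\cO)$ is free of rank $h$. Since $W^\dagger/\pi$ has no invariants, it is a submodule of $H^1(G_1,W^\dagger)$, orthogonal to each $\cU_v(\cO)$. Let $\cY$ be its multiple by a power of $\pi$ which kills the finite group $H^2(U_p(\cO))$. The cokernel of $\cU_v(\cO)\to\cU_v(\cO_m)$ is a subquotient of $H^2(U_v(\cO))$, which vanishes for $v\ne p$. Hence
\begin{equation}\label{eq:orth}
\text{$y\bmod\pi^m$ is orthogonal to $\cU_v(\cO_m)$, for all $y\in\cY$, $v\in S$ and $m\ge1$.}
\end{equation}

By lifting bases, we regard $\cX$ and $\cY$ as modules of cocycles. For $x\in\cX$ and $y\in\cY$, the class of $x\cup y$ in $H^2(G_1,\cO(1))$ is locally trivial. It is therefore zero, since $\ZZ[1/pN]$ has trivial class group. Choose continuous cochains $w_{x,y}:G_1\to\cO(1)$, bilinear in $(x,y)$, with $\partial w_{x,y}=x\cup y$. Explicitly,
\begin{equation}\label{eq:w}
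w_{x,y}(gg')=w_{x,y}(g)+g\,w_{x,y}(g')-\langle x(g),g\,y(g')\rangle.
\end{equation}

\begin{definition}
For $g\in G_1$ such that $g-1$ is bijective on $W$, let $B_g:\cX\times\cY\to\cO$ be the bilinear form
\[ B_g(x,y)=w_{x,y}(g)-\big\langle(g-1)^{-1}x(g),\,y(g)\big\rangle. \]
\end{definition}

\subsection{Choosing Frobenius elements}

Let $\Omega_r=\QQ(\mu_{p^r},v^{1/p^r}:v\in S)$ and $\Omega=\bigcup_r\Omega_r$. Let $\cH$ be the normal subgroup of $G_1$ acting trivially on $\Tt$ and on $\Omega$.

\begin{lemma}\label{lem:sigma}
Some $\sigma\in G_1$ fixes $\Omega$ and acts on $\Tt$ as the scalar $\zeta$. Consequently, restriction to $\cH$ is injective on $H^1(G_1,W)$ and on $H^1(G_1,W^\dagger)$.
\end{lemma}

\begin{proof}
Let $\tau$ fix $\mu_{p^\infty}$ and act on $\mu_N$ as $c$. Then $\tau^2$ has determinant $\varepsilon(c)^2$ on $M$. Since $\SL_2(\Zp)$ is perfect, we can multiply $\tau^2$ by an element of the closed commutator subgroup of $G_1$ so that it acts on $M$ as $\varepsilon(c)$. It then acts on $\Tt$ as $\zeta$. Let $\sigma$ be its prime-to-$p$ part. This still acts as $\zeta$, and it fixes $\Omega$ because $\Gal(\Omega/\Qi)$ is a pro-$p$ group.

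The element $\sigma$ is central in $G_1/\cH$, so $\sigma-1$ kills the cohomology of this group. As $\sigma-1$ is bijective on $W$ and $W^\dagger$, the second claim follows by inflation-restriction.
\end{proof}

\begin{proposition}\label{prop:span}
The forms $B_g$, for $g\in\cH\sigma$, span the space of bilinear forms on $\cX_K\times\cY_K$.
\end{proposition}

\begin{proof}
The representations $W_K$ and $W_K^\dagger$ are absolutely irreducible, by (H2). They are not isomorphic, since the $(-1)$-eigenspaces of complex conjugation have dimensions $2$ and $1$. Evaluation of cocycles gives a $G_1$-equivariant homomorphism
\[ \mathrm{ev}:\cH\longrightarrow\Hom_K(\cX_K,W_K)\oplus\Hom_K(\cY_K,W_K^\dagger). \]
Its image spans the target. Otherwise, by Schur's lemma, some non-zero element of $\cX$ or $\cY$ would vanish on $\cH$, contrary to Lemma \ref{lem:sigma}.

Let $a,a'\in\cH$ and $\gamma=aa'a^{-1}a'^{-1}$. All $x$ and $y$ vanish at $\gamma$. So for every $g$ we have $x(\gamma g)=x(g)$ and $y(\gamma g)=y(g)$, while \eqref{eq:w} gives $w_{x,y}(\gamma g)=w_{x,y}(\gamma)+w_{x,y}(g)$. Taking $g=\sigma$, and then $g=a'a$, we find
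\[ B_{\gamma\sigma}(x,y)-B_\sigma(x,y)=w_{x,y}(\gamma)=\langle x(a'),y(a)\rangle-\langle x(a),y(a')\rangle. \]
The right-hand side is $K$-bilinear in $\mathrm{ev}(a)$ and $\mathrm{ev}(a')$. So the span of the $B_g$ contains $(x,y)\mapsto\langle\phi(x),\phi^\dagger(y)\rangle$ for all linear maps $\phi:\cX_K\to W_K$ and $\phi^\dagger:\cY_K\to W_K^\dagger$. These include all forms of rank one.
\end{proof}

Put $t=h(h+1)$, and fix $g_1,\dots,g_t\in\cH\sigma$ such that the forms $B_{g_j}$ are a basis.

\subsection{Deforming the matrix}

Let $z\in\ker D$ be any tame norm, and let $r\ge1$. By Chebotarev's theorem, there are distinct primes $\ell_1,\dots,\ell_t\nmid cpN$ with Frobenius elements such that $\Frob_{\ell_j}$ agrees with $g_j$ on $\Tt/p$ and on $\Omega_r$, and
\begin{equation}\label{eq:close}
B_{\Frob_{\ell_j}}\equiv B_{g_j}\bmod\pi^r.
\end{equation}
Their product $n=n(r)$ is admissible. Moreover $\ell_j\equiv1\bmod p^r$, and every $v\in S$ is a $p^r$-th power modulo $\ell_j$. So there is a surjection $\chi_j:G_n\to\ZZ/p^r$ of conductor $\ell_j$, and it vanishes on $G_{\QQ_v}$ for all $v\in S$. Since $\chi_j$ is totally ramified at $\ell_j$, local duality lets us scale it by a unit so that
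\begin{equation}\label{eq:inv}
\inv_{\ell_j}(\chi_j\cup\rho)=\rho(\Frob_{\ell_j})\quad\text{for all unramified }\rho\in H^1(\QQ_{\ell_j},\mu_{p^r}).
\end{equation}

Let $R=\Lambda[[X_1,\dots,X_t]]$, and let $J_r$ be the ideal generated by the elements $(1+X_j)^{p^r}-1$. Map $\Lambda_n$ to $R/J_r$ by sending $g^{-1}$ to $\prod_j(1+X_j)^{\chi_j(g)}$, for $g\in\Gal(\QQ(n)/\QQ)$. Apply this map to $D_n$ and to a preimage of $z$ in $\ker D_n$, and lift the results to $R$. We obtain a matrix $\bD_r$ and a vector $\bz_r$ with $\bD_r\bz_r\equiv0\bmod J_r$.

The ring $R$ is compact and $J_r\to0$. So a subsequence of the pairs $(\bD_r,\bz_r)$ converges to a pair $(\bD,\bz)$, which satisfies
\begin{equation}\label{eq:limit}
\bD\bz=0,\qquad\bD(0)=D,\qquad\bz(0)=z.
\end{equation}
Write $\bar D+\sum_jX_jE_j$ for the image of $\bD$ over $\cO[[X_1,\dots,X_t]]/(X_1,\dots,X_t)^2$.

\begin{proposition}\label{prop:recip}
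If $x_1,\dots,x_t\in\cX_K$ and $\sum_jE_jx_j\in\bar DK^{b+1}$, then $\sum_jB_{g_j}(x_j,y)=0$ for all $y\in\cY$.
\end{proposition}

\begin{proof}
After scaling, we may assume that $x_j\in\cX$ and $\bar Dx_0+\sum_jE_jx_j=0$ for some $x_0\in\cO^{b+1}$. Fix $m\ge1$. Let $P$ be the free $\cO_m$-module on $\be_0,\dots,\be_t$. Make it an $R$-module by letting $X_j$ send $\be_j$ to $\be_0$ and kill the other basis vectors. Then $\bD$ kills the vector $x_0\be_0+\sum_jx_j\be_j$ in $P^{b+1}$.

Take $r\ge m$ in our subsequence, so large that $\bD_r$ and $\bD$ agree on $P^{b+1}$, and let $n=n(r)$. As $J_rP=0$, Proposition \ref{prop:matrix} turns our vector into an element of $\Ht^1_{1,n}(P)$. By functoriality for $P\to P/\cO_m\be_0$, its image in $H^1(G_n,T\otimes P)$ is represented by a cocycle $\xi\be_0+\sum_jx_j\be_j$, for some cochain $\xi:G_n\to W/\pi^m$. The $\be_0$-component of the cocycle relation is
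\[ \partial\xi=-\sum_j\chi_j\cup x_j. \]
It follows that
\[ \Theta=\sum_j\chi_j\cup w_{x_j,y}-\xi\cup y \]
is a $2$-cocycle of $G_n$ with values in $\cO_m(1)$. By global reciprocity, its invariants at the primes dividing $pNn$ sum to zero. We compute them.

At $v\in S$ all the $\chi_j$ vanish. So the projection $P\to\cO_m\be_0$ is $G_{\QQ_v}$-equivariant, and $\xi$ restricts to a cocycle with class in $\cU_v(\cO_m)$. Hence $\inv_v\Theta=0$, by \eqref{eq:orth}.

At a prime $\ell\mid n$ we have $x_j=\partial u_j$ on $G_{\QQ_\ell}$, where $u_j=(\Frob_\ell-1)^{-1}x_j(\Frob_\ell)$. So $\xi-\sum_j\chi_j\cup u_j$ is a cocycle of $G_{\QQ_\ell}$. It is a coboundary, since $H^1(\QQ_\ell,W/\pi^m)=0$ by admissibility. Thus $\Theta$ is cohomologous at $\ell$ to
\[ \sum_j\chi_j\cup(w_{x_j,y}-u_j\cup y). \]
The $j$-th bracket is an unramified cocycle, with value $B_{\Frob_\ell}(x_j,y)$ at $\Frob_\ell$. If $\ell\ne\ell_j$, then $\chi_j$ is also unramified at $\ell$, and this term has invariant $0$. If $\ell=\ell_j$, its invariant is $B_{g_j}(x_j,y)\bmod\pi^m$, by \eqref{eq:close} and \eqref{eq:inv}.

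We conclude that $\sum_jB_{g_j}(x_j,y)\equiv0\bmod\pi^m$ for every $m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Consider the linear maps
\[ \cX_K^t\to(\coker\bar D)_K,\quad(x_j)\mapsto\sum_jE_jx_j,\qquad\text{and}\qquad\cX_K^t\to\Hom_K(\cY_K,K),\quad(x_j)\mapsto\sum_jB_{g_j}(x_j,-). \]
Both targets have dimension $h$. The second map is surjective, and by Proposition \ref{prop:recip} its kernel contains that of the first. So the two maps differ by an isomorphism of their targets. Since the $B_{g_j}$ are a basis of the bilinear forms, the $E_j$ induce a basis of $\Hom_K(\cX_K,(\coker\bar D)_K)$.

Lemma \ref{lem:generic} and \eqref{eq:limit} now give $z\in\Lambda_\fp\,\delta(D)$. This holds for every height one prime $\fp$, and $\Lambda=\bigcap_\fp\Lambda_\fp$, so $z\in\Lambda\,\delta(D)$.
\end{proof}

\subsection{Selmer bounds over \texorpdfstring{$\Qi$}{the cyclotomic tower}}

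\begin{proof}[Proof of Theorem \ref{thmA}]
Changing the local condition at $p$ gives an exact triangle
\[ \Ct_2(\Lambda)\longrightarrow\Ct_1(\Lambda)\longrightarrow C(\Qp,\Gr^1T\otimes\Lambda). \]
The root of unity $\lambda_1\in\Zp$ is not $1$ modulo $p$. So $H^j(\Qp,\Gr^1T\otimes\FF_p)$ has dimension $1$ for $j=1$ and vanishes otherwise. As in Proposition \ref{prop:matrix}, the third term is therefore quasi-isomorphic to $\Lambda[-1]$. The second arrow is then given by a row vector $\varphi:\Lambda^{b+1}\to\Lambda$, and $\Ct_2(\Lambda)$ is represented by the square matrix $D'$ obtained by adjoining the row $\varphi$ to $D$.

Let $z$ be the class of Proposition \ref{prop:z}. Expansion along the last row gives $\det D'=\pm\varphi(\delta(D))$, and this divides $\varphi(z)$ by Theorem \ref{thmB}. But $\varphi(z)$ is the coordinate of $\BF^{-+}$ in $H^1(\Qp,\Tt^{-+}\otimes\Lambda)\cong\Lambda$, so it divides $\Col(\BF^{-+})$. The factor $c^2-c^{2s-2k+2}\zeta^{-1}$ is a unit, being $1-\zeta^{-1}$ modulo the maximal ideal. Theorem \ref{thm:KLZ}(iii) and \eqref{eq:divides} thus give
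\[ \det D'\mid d\cdot\cL. \]

In particular $\det D'\ne0$, by Lemma \ref{lem:nonzero}. Hence $e_\eta H^1_{\Iw,\Gr,2}(\Qi,T)=\ker D'$ vanishes, and $\Ht^2_2(\Lambda)=\coker D'$ is torsion with characteristic ideal $(\det D')$. By Lemma \ref{lem:dual}, $\Sel_2^*(\Lambda)^\vee$ is torsion with the same characteristic ideal. Finally, classes in $H^1_{\Gr,1}(\Qi,A)$ are unramified outside $S$ and orthogonal to the local conditions for $i=2$. So Shapiro's lemma makes $e_\eta H^1_{\Gr,1}(\Qi,A)^\vee$ a quotient of $\Sel_2^*(\Lambda)^\vee$. It is therefore torsion, and its characteristic ideal divides $d\cdot\cL$.
\end{proof}

\appendix

\section{Generic matrices}\label{app}

\subsection{Cramer's rule}

Let $\fp=(\varpi)$ be a height one prime of $\Lambda$ with residue field $K$, and let $R=\Lambda[[X_1,\dots,X_t]]$.

\begin{lemma}\label{lem:generic}
Let $\bD$ be a $b\times(b+1)$ matrix over $R$, with image $\bar D+\sum_jX_jE_j$ over the ring $K[[X_1,\dots,X_t]]/(X_1,\dots,X_t)^2$. Suppose that the $E_j$ induce a basis of $\Hom_K(\ker\bar D,\coker\bar D)$. If $\bz\in R^{b+1}$ and $\bD\bz=0$, then $\bz(0)\in\Lambda_\fp\,\delta(\bD(0))$.
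\end{lemma}

\begin{proof}
Let $\fq=(\varpi,X_1,\dots,X_t)$. It suffices to show that $\delta(\bD)$ generates the kernel of $\bD$ over the regular local ring $R_\fq$, since we may then set the $X_j$ to zero. Both this assertion and the hypothesis are preserved by invertible row and column operations over $R_\fq$. We may therefore split off an identity block, and assume that $\bD$ is an $h\times(h+1)$ matrix with $\bar D=0$. The case $h=0$ is trivial.

The hypothesis now says that $\varpi$ and the entries of $\bD$ form a regular system of parameters. Their initial forms are then the variables of the polynomial ring $\operatorname{gr}R_\fq$. The initial form of the minor omitting the $j$-th column is a non-zero polynomial which involves neither $\varpi$ nor any variable from that column. So any common divisor of the maximal minors has constant initial form, and is a unit. Since $\bD$ has rank $h$, its kernel over the fraction field is spanned by $\delta(\bD)$. Since $R_\fq$ is factorial and the entries of $\delta(\bD)$ are coprime, the same holds over $R_\fq$.
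\end{proof}

\begin{thebibliography}{KRV26}

\bibitem[BLV21]{BLV21} K.~B\"uy\"ukboduk, A.~Lei and G.~Venkat, \emph{Iwasawa theory for symmetric squares of non-$p$-ordinary eigenforms}, Doc. Math. \textbf{26} (2021); arXiv:1807.11517.

\bibitem[BS21]{BS21} D.~Burns and T.~Sano, \emph{On the theory of higher rank Euler, Kolyvagin and Stark systems}, Int. Math. Res. Not. (2021).

\bibitem[Das16]{Das16} S.~Dasgupta, \emph{Factorization of $p$-adic Rankin $L$-series}, Invent. Math. \textbf{205} (2016), 221--268.

\bibitem[FW26]{FW26} Y.~Fan and X.~Wan, preprint on the main conjecture for ordinary elliptic curves, 2026 (cited after \cite[\S\S1.5, 1.7]{Xu26}).

\bibitem[GJ78]{GJ78} S.~Gelbart and H.~Jacquet, \emph{A relation between automorphic representations of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{11} (1978), 471--542.

\bibitem[JS76]{JS76} H.~Jacquet and J.~Shalika, \emph{A non-vanishing theorem for zeta functions of $\mathrm{GL}_n$}, Invent. Math. \textbf{38} (1976), 1--16.

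\bibitem[KLZ17]{KLZ17} G.~Kings, D.~Loeffler and S.~L.~Zerbes, \emph{Rankin--Eisenstein classes and explicit reciprocity laws}, Camb. J. Math. \textbf{5} (2017), 1--122; arXiv:1503.02888.

\bibitem[KRV26]{KRV26} D.~Kundu, J.~Ray and S.~Vigni, \emph{Euler systems and the symmetric square of a Hida family}, arXiv:2607.12679.

\bibitem[LZ19]{LZ19} D.~Loeffler and S.~L.~Zerbes, \emph{Iwasawa theory for the symmetric square of a modular form}, J. Reine Angew. Math. \textbf{752} (2019), 179--210; arXiv:1512.03678.

\bibitem[LZ25]{LZ25} D.~Loeffler and S.~L.~Zerbes, \emph{Ultra-Kolyvagin systems and non-ordinary Selmer groups}, arXiv:2511.08793.

\bibitem[MR04]{MR04} B.~Mazur and K.~Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math. Soc. \textbf{168} (2004), no.~799.

\bibitem[MT87]{MT87} B.~Mazur and J.~Tate, \emph{Refined conjectures of the ``Birch and Swinnerton-Dyer type''}, Duke Math. J. \textbf{54} (1987), 711--750.

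\bibitem[Nek06]{Nek06} J.~Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).

\bibitem[NSW08]{NSW} J.~Neukirch, A.~Schmidt and K.~Wingberg, \emph{Cohomology of number fields}, 2nd ed., Springer, 2008.

\bibitem[Ope26]{Ope26} OpenAI, manuscript on the Birch--Swinnerton-Dyer formula in Selmer corank at most one, \texttt{github.com/openai/math}, 2026 (cited after \cite[\S\S1.5, 1.7]{Xu26}).

\bibitem[Swe20]{Swe20} N.~Sweeting, \emph{Kolyvagin's conjecture and patched Euler systems in anticyclotomic Iwasawa theory}, preprint, 2020.

\bibitem[TW95]{TW95} R.~Taylor and A.~Wiles, \emph{Ring-theoretic properties of certain Hecke algebras}, Ann. of Math. \textbf{141} (1995), 553--572.

\bibitem[Wil95]{Wil95} A.~Wiles, \emph{Modular elliptic curves and Fermat's last theorem}, Ann. of Math. \textbf{141} (1995), 443--551.

\bibitem[Xu26]{Xu26} R.~Xu, \emph{Higher-rank Euler system arguments without big-image hypotheses}, arXiv:2612.43967.

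\end{thebibliography}

\end{document}
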